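\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\begin{document}

\title{CLOSING THE HEAVY TOP-HIGGS WINDOW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collider searches and precision data set lower limits on the mass of the top-Higgs state
of models with strong top dynamics, and a sufficiently heavy state escapes all of them.
We show that the mass and top-quark coupling of the 125 GeV Higgs boson set an \emph{upper} limit.
It is independent of decay modes and widths, and allows for mixing with any number of
technicolor resonances. Technicolor enters only through $R$, the logarithmic response of its
condensate to the technifermion mass. If the condensate is mostly spontaneous, $R\le 1/2$, then for
$\sin\omega\ge0.25$ the top-Higgs mass is below 740 GeV and the part of it generated by topcolor is below 320 GeV.
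The latter falls short of the large-$N$ prediction $2m_t$, so that large-$N$ topcolor-assisted technicolor is
excluded throughout its generic range, however heavy the scalars are taken to be.
If the large-$N$ relation is abandoned, the top-pions must still be light enough to conflict with
$R_b$ and $B_s$ mixing, unless these effects are cancelled or rotated away.
\end{abstract}

\noindent\textit{Keywords:} topcolor, technicolor, Higgs couplings, spectral sum rules.

\section{Introduction}

The boson found at the Large Hadron Collider has a mass $m_h=125$ GeV and couplings close to those of the
standard model Higgs. A dynamical theory of electroweak symmetry breaking must now contain such a state,
and it has been proposed that technicolor supplies one, either as a techni-dilaton \cite{dilaton} or as a
techni-Higgs \cite{TCHiggs}. The theory must also explain the large top-quark mass. In this paper we show that
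the 125 GeV boson severely restricts the best-known way of doing so.

In topcolor-assisted technicolor (TC2) \cite{Hill,HillSimmons}, technicolor accounts for most of the weak scale
$v=246$ GeV, while a top condensate accounts for the top mass and for a smaller expectation value
$f=v\sin\omega$. The spectrum contains a scalar top-Higgs $H_t$ and a triplet of top-pions $\Pi_t$.
Simmons, Chivukula, Coleppa, Logan and Martin \cite{source} used early LHC searches in the $WW$ and $ZZ$ channels to exclude
$M_{H_t}<300$ GeV for $M_{\Pi_t}\gtrsim150$ GeV. For $M_{\Pi_t}>m_t$ they excluded $M_{H_t}\lesssim 2m_t$ in the generic range
$0.25\lesssim\sin\omega\lesssim0.5$. They left open a heavier, broader top-Higgs, such as might arise
if topcolor were replaced by a top-seesaw sector \cite{seesaw}.

Later work has raised the lower limits. The analysis was updated in Ref.~\cite{discover}. Searches in the $tb$ and
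$t\bar t$ channels now cover masses up to 1--2 TeV for specified decay patterns and widths \cite{direct}.
Top-pion loops are constrained by $Z\to b\bar b$ and by $B$ physics \cite{BurdmanKominis,Buchalla}. All of these limits
fade as the scalars become heavy, so none of them excludes the theory at any given value of $\sin\omega$.

The closest precedents for an upper limit come from bosonic technicolor and induced electroweak symmetry breaking
\cite{Carone,Chang}. When the strong sector has no scalar resonance, the 125 GeV boson must be the doublet that couples to the top quark.
Chang \textit{et al.} \cite{Chang} noted that the pseudoscalar mass is then bounded; in our notation
$M_{\Pi_t}\le m_h/\cos\omega$. They also found that once the other sector contains a scalar, the extra states can decouple.
Inequalities that use the couplings of a light Higgs to bound heavier ones were derived for weakly coupled models in
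Ref.~\cite{ComelliEspinosa}. TC2 needs a bound of a different kind, since its 125 GeV boson must be mostly a technihadron,
in a sector whose spectrum is unknown.

We derive such a bound from spectral positivity. It involves $m_h$, the ratio $\kappa_t$ of the $ht\bar t$ coupling to its standard model
value, and one technicolor quantity $R$, which is the ratio of chiral susceptibilities used by Koci\'c, Kogut and Lombardo to diagnose
spontaneous chiral symmetry breaking \cite{KKL}. In its simplest form it reads
\begin{equation}
M_{H_t}\le\frac{m_h}{\kappa_t\,\sin\omega\,\sqrt{1-R}}~.
\label{eq:simple}
\end{equation}
We will obtain the optimal version of this inequality, together with a stronger one for the part of the top-Higgs mass
that topcolor generates. These are the new results. Combined with known loop formulae, they
give exclusions of TC2 that hold for all values of $M_{H_t}$ and $M_{\Pi_t}$.

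\section{Topcolor-Assisted Technicolor with a Light Higgs: The Scalar Sector}

Below the topcolor scale $\Lambda$, the top condensate is described by a weak doublet $\Phi$ with
\begin{equation}
{\cal L}=|D_\mu\Phi|^2-\mu^2|\Phi|^2-\lambda|\Phi|^4
-\left(y\,\bar Q_L\tilde\Phi\,t_R+{\rm h.c.}\right)+\left(\Phi^\dagger J+{\rm h.c.}\right)+{\cal L}_{TC}~.
\label{eq:L}
\end{equation}
Here $J$ is a doublet technifermion bilinear, whose coupling to $\Phi$ comes from extended technicolor (ETC).
We take $\lambda\ge0$, allow $\mu^2$ to have either sign, and assume that CP is conserved.
The technicolor Lagrangian ${\cal L}_{TC}$ is otherwise arbitrary.

The two sectors communicate only through the term linear in $\Phi$. This is the structure produced by the usual four-fermion
description of TC2. With ${\cal O}_t$ and ${\cal O}_T$ the top and technifermion bilinears, the topcolor and ETC interactions are
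\begin{equation}
G|{\cal O}_t|^2+G'\left({\cal O}_t^\dagger{\cal O}_T+{\rm h.c.}\right)
=G\left|{\cal O}_t+\frac{G'}{G}{\cal O}_T\right|^2-\frac{G'^2}{G}|{\cal O}_T|^2~.
\end{equation}
Introducing $\Phi$ as the auxiliary field for the first term on the right, and including the second in ${\cal L}_{TC}$, gives the couplings in
Eq.~(\ref{eq:L}). The top quark then couples only to $\Phi$, so $m_t=yf/\sqrt2$ includes the small ETC contribution.
We work at tree level in $\Phi$ and in the technihadrons, of which there may be any number. This corresponds to leading order in the
large-$N$ expansion of the two sectors.

Write $\Phi$ in terms of four real fields, with $|\Phi|^2=\phi^2/2$ and $\Phi^\dagger J+{\rm h.c.}=\phi_aj_a$.
A constant $\Phi$ acts as a hard technifermion mass. By $SU(2)_W$ invariance the resulting condensate has the form
\begin{equation}
\langle j_a\rangle=\Sigma(\phi)\,\frac{\phi_a}{\phi}~.
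\label{eq:Sigma}
\end{equation}
The vacuum satisfies $\mu^2f+\lambda f^3=\Sigma(f)$. The curvature of the potential along the radial direction is
$\mu^2+3\lambda f^2$, which we split as
\begin{equation}
M_{H_t}^2=M_0^2+m_E^2~,\qquad M_0^2\equiv2\lambda f^2~,\qquad m_E^2\equiv\frac{\Sigma(f)}{f}\equiv M_{\Pi_t}^2\cos^2\omega~.
\label{eq:masses}
\end{equation}
The ``dynamical mass'' $M_0$ is due to topcolor, and equals $2m_t$ in the large-$N$ Nambu--Jona-Lasinio (NJL) approximation \cite{BHL}.
The term $m_E^2$ is due to ETC. If technicolor is represented by a nonlinear sigma model, $\Sigma$ is constant and Eq.~(\ref{eq:L}) reduces to
the scalar sector of the top-triangle moose \cite{moose,discover}. In that case $M_{H_t}$ and $M_{\Pi_t}$ are exactly the masses
used in Ref.~\cite{source}.

In general, $\Phi$ mixes with the technihadrons. The propagator of its radial mode is
\begin{equation}
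D(q^2)=\frac{1}{M_{H_t}^2-q^2-P(q^2)}~,\qquad P(q^2)=\sum_n\frac{g_n^2}{m_n^2-q^2}~,
\label{eq:prop}
\end{equation}
where the $m_n^2>0$ are the squared masses of the technicolor scalars at fixed $\Phi$, and the real numbers $g_n$ are their matrix elements
of $j$.\footnote{The chirally symmetric short-distance part of the correlator renormalizes $\mu^2$ and the kinetic term of $\Phi$,
and is absorbed in them. Accordingly $P$ vanishes at large spacelike momentum, and $\Sigma$ is the condensate with the corresponding term linear in the mass removed.}
Mixing with heavy scalars was neglected in Ref.~\cite{source}, but it is essential once one of them is light.
At zero momentum a correlator is a static susceptibility. Differentiating Eq.~(\ref{eq:Sigma}) gives $P(0)=\Sigma'(f)$ along the radial
direction, and $\Sigma(f)/f=m_E^2$ along each transverse direction. Hence
\begin{equation}
P(0)=R\,m_E^2~,\qquad R\equiv\frac{d\ln\Sigma}{d\ln\phi}\bigg|_{\phi=f}\ge0~.
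\label{eq:R}
\end{equation}

The ratio $R$ measures how much of the technicolor condensate is induced by $\Phi$. A condensate that ignores $\Phi$ has $R=0$,
and one that is proportional to $\phi$ has $R=1$. Let us see what values arise in the standard descriptions of technicolor, in addition to
$R=0$ for the nonlinear sigma model.

A techni-Higgs $\chi$ is described by a linear sigma model, $V=\frac14\lambda_1(\chi^2-F_0^2)^2-a\phi\chi$, where $F_0^2\ge0$ if technicolor
breaks the symmetry by itself. Then $\Sigma=a\chi$ and $a\phi=\lambda_1\chi(\chi^2-F_0^2)$, so that
\begin{equation}
R=\frac{\chi^2-F_0^2}{3\chi^2-F_0^2}\le\frac13
\end{equation}
for any coupling strength. A techni-dilaton in a walking theory, where the bilinear has dimension two, is described by
$V=\frac14A\chi^4\left[\ln(\chi/\chi_0)-\frac14\right]-a\phi\chi^2$ \cite{dEFT}. Now $\Sigma=a\chi^2$ and $\phi\propto\chi^2L$
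with $L=\ln(\chi/\chi_0)$, which gives $R=2L/(1+2L)$. The technipion decay constant is proportional to $\chi$, so $R\le1/2$
if at least 61\% of it survives when the ETC coupling is switched off. More generally, whenever $\Sigma(\phi)$ is concave, as it is in these examples,
it lies below its tangent at $\phi=f$, and therefore
\begin{equation}
R\le1-\frac{\Sigma(0^+)}{\Sigma(f)}~.
\label{eq:concave}
\end{equation}
In that case $R\le1/2$ follows if at least half of the condensate is spontaneous.
We adopt $R\le1/2$ as the quantitative form of the premise of TC2 that technicolor is the main agent of symmetry breaking.
It is an assumption, and our formulae will be valid for any $R<1$.

Finally, the 125 GeV boson couples to the top quark, and so it must appear as a pole of Eq.~(\ref{eq:prop}),
$D\simeq Z/(m_h^2-q^2)$. Its Yukawa coupling is $y\sqrt Z/\sqrt2=\kappa_tm_t/v$, which fixes the residue:
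\begin{equation}
Z=\kappa_t^2\sin^2\omega~.
\label{eq:Z}
\end{equation}
Fits with free gluon and photon couplings gave $\kappa_t=0.94\pm0.11$ at ATLAS and $1.01^{+0.11}_{-0.10}$ at CMS \cite{Nature}.
The latest ATLAS combination \cite{ATLAS26} finds $46.7^{+2.9}_{-2.8}$ pb for gluon fusion and $0.32\pm0.07$ pb for $t\bar th$, against
predictions of $44.8\pm2.6$ pb and $0.50\pm0.05$ pb. For standard branching ratios these correspond to $\kappa_t\approx1.02\pm0.04$
and $0.80\pm0.10$, respectively. We will use
\begin{equation}
\kappa_t\ge0.7~.
\label{eq:kappa}
\end{equation}
This is very conservative if, as in Ref.~\cite{source}, gluon fusion is dominated by the top loop. It is less so if colored technifermions
contribute. The limits on $M_{H_t}$ and $M_0$ depend only on the product $\kappa_t\sin\omega$ and are easily rescaled.

\section{Upper Limits on the Top-Higgs}

We can now explain why the top-Higgs cannot be heavy. The position and residue of the pole in Eq.~(\ref{eq:prop}) require
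\begin{equation}
P(m_h^2)=M_{H_t}^2-m_h^2\equiv\Delta~,\qquad m_h^2P'(m_h^2)=m_h^2\left(\frac1Z-1\right)\equiv B~.
\label{eq:pole}
\end{equation}
A heavy top-Higgs thus needs a large value of $P(m_h^2)$, while the measured top coupling limits the slope of $P$ there.
The Cauchy--Schwarz inequality converts these two facts into a lower limit on $P(0)$:
\begin{equation}
\left(\sum_n\frac{g_n^2}{m_n^2-m_h^2}\right)^2\le\left(\sum_n\frac{g_n^2}{m_n^2}\right)\left(\sum_n\frac{g_n^2m_n^2}{(m_n^2-m_h^2)^2}\right)~.
\end{equation}
This holds whether the $m_n$ lie above or below $m_h$. The last factor equals $P(m_h^2)+m_h^2P'(m_h^2)=\Delta+B$, which is therefore non-negative.
Using Eq.~(\ref{eq:R}), we arrive at our central inequality,
\begin{equation}
\boxed{\ \Delta^2\le R\,m_E^2\,(\Delta+B)\ }
\label{eq:master}
\end{equation}
It is optimal, given only $R$ and $Z$. For any $\Delta,B>0$, a single resonance with $m_1^2=m_h^2(1+\Delta/B)$ and $g_1^2=m_h^2\Delta^2/B$
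satisfies Eq.~(\ref{eq:pole}) and has $P(0)=\Delta^2/(\Delta+B)$, so that equality holds.

To bound the full mass, note that $M_0^2\ge0$ implies $m_E^2\le\Delta+m_h^2$. Since $B+m_h^2=m_h^2/Z$, Eq.~(\ref{eq:master}) becomes
\begin{equation}
(1-R)\,\Delta^2-\frac{R\,m_h^2}{Z}\,\Delta-\frac{R\,m_h^4(1-Z)}{Z}\le0~.
\end{equation}
For $R<1$, $\Delta$ cannot exceed the larger root of this quadratic, and so
\begin{equation}
M_{\Pi_t}^2\cos^2\omega\le M_{H_t}^2\le m_h^2\left[1+\frac{R+\sqrt{R^2+4R(1-R)Z(1-Z)}}{2(1-R)Z}\right]~.
\label{eq:MH}
\end{equation}
The square root is at most $R+2(1-R)(1-Z)$, and this replacement gives Eq.~(\ref{eq:simple}).
For $R=0$ we recover $M_{H_t}=m_h$ and the bound of Ref.~\cite{Chang}.

The dynamical mass is restricted much more tightly. Define $K\equiv M_0^2-m_h^2$, so that $m_E^2=\Delta-K$, and suppose that $K>0$. Then $\Delta\ge K>0$ and
\begin{equation}
\Delta^2\le R\,(\Delta-K)(\Delta+B)~.
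\label{eq:masterK}
\end{equation}
We must have $K<B$, because otherwise $(\Delta-K)(\Delta+B)<\Delta^2$, contradicting $R<1$. Next, the identity
\begin{equation}
(K+B)^2\Delta^2-4KB\,(\Delta-K)(\Delta+B)=\left[(B-K)\Delta-2KB\right]^2\ge0
\end{equation}
combines with Eq.~(\ref{eq:masterK}) to give $R\ge4KB/(K+B)^2$, whatever the value of $\Delta$. The right-hand side increases with $K/B$ for
$K<B$. Inverting it,
\begin{equation}
K\le\xi B~,\qquad\xi\equiv\frac{1-\sqrt{1-R}}{1+\sqrt{1-R}}~,
\label{eq:KB}
\end{equation}
which is trivially true for $K\le0$ as well. In terms of masses,
\begin{equation}
M_0^2\le m_h^2\left[1+\xi\left(\frac{1}{\kappa_t^2\sin^2\omega}-1\right)\right]~.
\label{eq:M0}
\end{equation}
The coefficient is small: $\xi=0.101$ for $R=1/3$ and $\xi=0.172$ for $R=1/2$. The limit is attained by a single resonance with $\Delta=2KB/(B-K)$.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|ccc}
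\hline
 & \multicolumn{2}{c|}{$R\le1/3$} & \multicolumn{3}{c}{$R\le1/2$}\\
$\sin\omega$ & $M_0$ & $M_{H_t}$ & $M_0$ & $M_{H_t}$ & $M_{\Pi_t}$\\
\hline
0.25 & 256 & 534 & 317 & 735 & 759\\
0.30 & 223 & 455 & 272 & 620 & 650\\
0.40 & 185 & 358 & 217 & 478 & 521\\
0.50 & 164 & 302 & 187 & 395 & 456\\
0.60 & 152 & 265 & 168 & 340 & 425\\
\hline
\end{tabular}
\caption{Upper limits in GeV, from Eqs.~(\ref{eq:MH}) and (\ref{eq:M0}) with $\kappa_t\ge0.7$. For $\kappa_t\ge0.9$ and $R\le1/2$, the limits on
$M_0$ and $M_{H_t}$ at $\sin\omega=0.25$ fall to 257 and 582 GeV.}
\label{tab:upper}
\end{table}

Table~\ref{tab:upper} collects these limits. They become stronger as $R$ decreases or $Z$ increases, since either change tightens
Eq.~(\ref{eq:master}). We see that $M_0<2m_t$ for every $\sin\omega\ge0.25$. No decay rate of the top-Higgs has entered the argument.

The limit on $M_{H_t}$ also applies, with little change, to the physical states. Write $D=\sum_iZ_i/(M_i^2-q^2)$ and expand
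Eq.~(\ref{eq:prop}) at large spacelike momentum. This gives $\sum_iZ_i=1$ and $\sum_iZ_iM_i^2=M_{H_t}^2$. The states other than $h$ therefore have
mean squared mass $m_h^2+\Delta/(1-Z)$. For $R\le1/2$ at least one of them lies below 750 GeV at $\sin\omega=0.25$, and below 420 GeV
at $\sin\omega=0.5$ (for $\kappa_t\le1.4$).

In the NJL model the top-Higgs lies at the $t\bar t$ threshold, so we should check that the momentum dependence of the top loop does not spoil the conclusion.
At large $N_c$, neglecting powers of $m_t^2/\Lambda^2$, the loop replaces $M_0^2-q^2$ in Eq.~(\ref{eq:prop}) by \cite{BHL}
\begin{equation}
K(q^2)=(4m_t^2-q^2)\,\frac{\ell(q^2)}{\ell_0}~,\qquad
\ell(q^2)=\ell_0-\int_0^1dx\,\ln\left[1-\frac{x(1-x)q^2}{m_t^2}\right]~.
\end{equation}
Here $\ell_0=8\pi^2f^2/(3m_t^2)$ by the Pagels--Stokar relation, so $\ell_0>3$ for $\sin\omega\ge0.25$.
For $0<q^2<4m_t^2$ we have $\ell(q^2)\ge\ell_0$ and
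\begin{equation}
(4m_t^2-q^2)\,\ell'(q^2)=\int_0^1dx\,\frac{x(1-x)(4m_t^2-q^2)}{m_t^2-x(1-x)q^2}\le\int_0^1dx\,4x(1-x)=\frac23~.
\end{equation}
Hence $K(m_h^2)\ge4m_t^2-m_h^2$ and $K'(m_h^2)<0$. The pole conditions now read
\begin{equation}
\Delta\equiv P(m_h^2)=m_E^2+K(m_h^2)~,\qquad B\equiv m_h^2P'(m_h^2)=m_h^2\left[\frac1Z+K'(m_h^2)\right]<\frac{m_h^2}{Z}~.
\end{equation}
Equations~(\ref{eq:masterK})--(\ref{eq:KB}) hold unchanged with $K=K(m_h^2)$, and yield
\begin{equation}
\kappa_t\sin\omega<\frac{m_h\sqrt\xi}{\sqrt{4m_t^2-m_h^2}}=
\begin{cases}0.124~,&R=1/3~,\\ 0.161~,&R=1/2~,\end{cases}
\label{eq:NJL}
\end{equation}
for $m_t=172.5$ GeV. With the running mass $m_t=163$ GeV these numbers become 0.132 and 0.172. On the other hand, Eq.~(\ref{eq:kappa}) and
$\sin\omega\ge0.25$ require $\kappa_t\sin\omega\ge0.175$. \emph{Large-$N$ TC2 with $R\le1/2$ is therefore excluded for all $\sin\omega\ge0.25$,
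at every value of the top-Higgs and top-pion masses.} The margin is narrow only when $\sin\omega$, $\kappa_t$ and $R$ are all at their extreme values.

\section{Top-Pion Limits on the Remaining Window}

QCD and $1/N$ corrections can reduce $M_0$ below $2m_t$ \cite{BHL}, so let us now allow any $M_0\ge0$. Equation~(\ref{eq:MH}) still bounds the
top-pion mass. Since the bound scales as $1/\sin\omega$ at small $\omega$, just as the top-pion coupling does, the virtual effects of the top-pions cannot be made small.

We first allow for mixing between the top-pion and other technipions. The charged component of $\Phi$ has a propagator like Eq.~(\ref{eq:prop}),
with $M_{H_t}^2$ replaced by $\mu^2+\lambda f^2=m_E^2$. Its residues thus sum to one, and their first moment in squared mass is $m_E^2$.
The eaten Goldstone boson carries residue $f^2/v^2=\sin^2\omega$ at zero mass. Writing the other residues as $p_i\cos^2\omega$, we obtain
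\begin{equation}
\sum_ip_i=1~,\qquad\sum_ip_iM_i^2=M_{\Pi_t}^2~,
\end{equation}
and the $i$th charged state couples to $\bar t_Rb_L$ with strength $\sqrt{2p_i}\,(m_t/v)\cot\omega$. The loops below depend on these states through
\begin{equation}
\Gamma(t)\equiv\cot^2\omega\sum_i\frac{p_i}{t+M_i^2/m_t^2}\ge\frac{\cot^2\omega}{t+u}~,\qquad u\equiv\frac{M_{\Pi_t}^2}{m_t^2}~,
\label{eq:Jensen}
\end{equation}
where $t\ge0$ is the squared Euclidean loop momentum in units of $m_t^2$, and the inequality is Jensen's. Mixing can therefore only increase the effects.
It is convenient to define
\begin{align}
I_1(u)&=\int_0^\infty\frac{t\,dt}{(t+1)^2(t+u)}=\frac{1-u+u\ln u}{(u-1)^2}~,\nonumber\\
I_2(u)&=\int_0^\infty\frac{t^2\,dt}{(t+1)^2(t+u)^2}=\frac{u^2-1-2u\ln u}{(u-1)^3}~.
\end{align}

Consider first $R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to{\rm hadrons})$. For charged scalars with the $Z$ couplings of doublets, and neglecting
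$M_Z^2$ in the loop, the known one-loop shift \cite{Zbb} in $g_L^b=-\frac12+\frac13\sin^2\theta_W$ can be written as
\begin{equation}
\delta g_L^b=\frac{m_t^2}{16\pi^2v^2}\int_0^\infty\frac{t\,\Gamma(t)\,dt}{(t+1)^2}\ge\frac{m_t^2}{16\pi^2v^2}\cot^2\omega\,I_1(u)~.
\end{equation}
With $m_t=163$ GeV and $\delta R_b=-0.775\,\delta g_L^b$, this gives
\begin{equation}
-\delta R_b\ge2.15\times10^{-3}\,\cot^2\omega\,I_1(u)~.
\label{eq:Rb}
\end{equation}
This result does not depend on the origin of CKM mixing.

If the CKM angles come from the down-quark sector, top-pions also contribute to $B_s$ mixing. With $w=M_W^2/m_t^2$, the standard
charged-scalar box diagrams \cite{box} add to the Inami--Lim function $S_0=2.31$ the amount
\begin{equation}
\delta S=\frac{1}{4w}\int_0^\infty\frac{dt}{(t+1)^2}\left[2t\,\frac{t+4w}{t+w}\,\Gamma(t)+t^2\,\Gamma(t)^2\right]~.
\end{equation}
Both terms are positive. Using $t+4w\ge t+w$, Eq.~(\ref{eq:Jensen}) and $1/w=4.11$, we find at leading order in QCD
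\begin{equation}
\frac{\Delta M_s}{\Delta M_s^{SM}}-1\ge0.445\left[2\cot^2\omega\,I_1(u)+\cot^4\omega\,I_2(u)\right]~.
\label{eq:Bs}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|cc}
\hline
$\sin\omega$ & $u$ & $I_1$ & $I_2$ & $-10^3\,\delta R_b$ & $\Delta M_s/\Delta M_s^{SM}-1$\\
\hline
0.25 & 21.7 & 0.108 & 0.038 & 3.5 & 5.2\\
0.30 & 15.9 & 0.131 & 0.050 & 2.9 & 3.4\\
0.40 & 10.2 & 0.171 & 0.071 & 1.9 & 1.7\\
0.50 & 7.8 & 0.199 & 0.088 & 1.3 & 0.89\\
0.60 & 6.8 & 0.215 & 0.098 & 0.8 & 0.48\\
\hline
\end{tabular}
\caption{The smallest possible top-pion contributions for $R\le1/2$ and $\kappa_t\ge0.7$, from Eqs.~(\ref{eq:Rb}) and (\ref{eq:Bs})
at the largest $M_{\Pi_t}$ allowed by Table~\ref{tab:upper}.}
\label{tab:loops}
\end{table}

Both $I_1$ and $I_2$ decrease with $u$, so inserting the upper limit on $M_{\Pi_t}$ gives mass-independent lower limits on the two effects.
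These are shown in Table~\ref{tab:loops}. Each entry also holds for all smaller values of $\sin\omega$. To see this, write the right-hand side of
Eq.~(\ref{eq:Jensen}) as $1/(t\tan^2\omega+u\tan^2\omega)$. At the limit (\ref{eq:MH}) with $R=1/2$,
\begin{equation}
u\tan^2\omega=\frac{m_h^2}{m_t^2\kappa_t^2\cos^4\omega}\left[Z+\frac{1+\sqrt{1+4Z(1-Z)}}{2}\right]~,
\end{equation}
which decreases as $\omega$ decreases, provided $Z\le1/2$. The lower limit on $\Gamma(t)$ then grows at every $t$.

The measured value $R_b=0.21629\pm0.00066$ lies above the standard model prediction of $0.21583$ \cite{PDG}. For every $\sin\omega\le0.5$,
the TC2 prediction is therefore too low by at least $2.6\sigma$. For $B_s$ mixing, the measured $\Delta M_s=17.765\pm0.006$ ps$^{-1}$ is to be compared
with $\Delta M_s^{SM}=18.23\pm0.63$ ps$^{-1}$ \cite{Albrecht}. An increase of more than about 20\% is excluded even if one allows for the spread in
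determinations of $|V_{cb}|$. Where Eq.~(\ref{eq:Bs}) applies, it rules out all $\sin\omega\le0.6$.

These two comparisons assume that no other new contribution cancels the top-pion loops. The model of Ref.~\cite{discover} places CKM mixing in
the up-quark sector and adjusts the delocalization of the third generation to compensate the shift in $R_b$. Such a model evades this section, though
not the preceding one. It must have $M_0<2m_t$, and its scalars must lie within the mass range already covered by direct searches \cite{direct}.
We have not recast those searches for it.

\section{Discussion}

We have shown that the 125 GeV boson limits the top-Higgs mass from above. The top quark obtains its mass from $\Phi$, so the observed boson must contain
a definite fraction of that field. A heavy $\Phi$ can have such an overlap with a light state only if technicolor responds strongly to it,
and a sector whose condensate is mostly spontaneous does not. Equations~(\ref{eq:MH}) and (\ref{eq:M0}) are the sharp forms of this statement.
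For $R\le1/2$ they exclude the heavy region left open in Ref.~\cite{source}. They also exclude large-$N$ TC2 for all $\sin\omega\ge0.25$, with no condition on the
top-pion mass, the decay modes or the flavor structure.

The same limits apply to top-seesaw assisted technicolor with a single composite doublet in the seesaw sector. There only the $t_L$ row of the fermion mass matrix is
proportional to $f$, so $d\ln m_t/d\ln f$ equals the $t_L$ fraction of the light eigenstate and is at most one. Equation~(\ref{eq:Z}) is replaced by
$Z\ge\kappa_t^2\sin^2\omega$, which only strengthens the bounds. These models were attractive because they raise both $M_0$ and $\sin\omega$.
But for $\sin\omega\ge0.5$ and $R\le1/2$, we have found $M_0<190$ GeV.

Our results have two main limitations. First, we have worked at leading order and assumed that the sectors are linked by the linear coupling in Eq.~(\ref{eq:L}).
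Large quartic couplings between $\Phi$ and technihadrons lie outside the analysis, as do seesaw models in which $\Phi$ mixes with light composite singlets of its own sector.
Second, the limits disappear as $R\to1$, as they must, since a two-doublet model has a decoupling limit. In that limit technicolor no longer plays its intended role.
For a concave $\Sigma$, Eqs.~(\ref{eq:simple}) and (\ref{eq:concave}) give
\begin{equation}
\frac{\Sigma(0^+)}{\Sigma(f)}\le\frac{m_h^2}{\kappa_t^2\sin^2\omega\,M_{H_t}^2}~.
\end{equation}
With $M_{H_t}=2$ TeV and $\sin\omega=0.5$, less than 4\% of the technifermion condensate could be spontaneous.

The quantity $R$ is the logarithmic slope of a chiral condensate with respect to the fermion mass, and can be measured on the lattice for any candidate
technicolor theory. Such a measurement, together with a more precise value of $\kappa_t$ from the LHC, would determine directly how heavy a top-Higgs that theory can support.

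\end{document}
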